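\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem,latexsym}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{claim}{Claim}[section]
{\theorembodyfont{\rmfamily} \newtheorem{rem}[claim]{Remark}}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title{Generically large fundamental groups\\ of irregular K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Koll\'ar \cite{Kol95} proposed to measure the size of a fundamental
group by testing it on subvarieties. We need his notion only in
dimension two, in the form given to it by de~Oliveira, Katzarkov and
Ramachandran \cite{dOKR}. Throughout, a {\em surface} is a compact
connected K\"ahler manifold of complex dimension two, and a {\em curve}
in it is an irreducible compact analytic subset of dimension one.

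\begin{defi}
A curve $C \subset X$ with normalization $\widehat{C}$ is
{\em $\pi_1$-small} if the group
$\op{im}[\pi_1(\widehat{C}) \to \pi_1(X)]$ is finite.
\end{defi}

\begin{defi}
A surface $X$ with $\pi_1(X)$ infinite has a {\em generically large
fundamental group} if its $\pi_1$-small curves form an at most
countable set.
\end{defi}

The main theorem of \cite{dOKR} says that this property survives small
K\"ahler deformations when the Malcev covering of $X$ is infinite. The
purpose of this note is to prove that theorem using only the Albanese
map and van Kampen's theorem.

By a {\em fibration} we mean a surjective holomorphic map $p : X \to B$
with connected fibers from a surface to a compact Riemann surface. A
{\em smooth fiber} is a fiber $F$ over a regular value, and we put
\[
K_p := \op{im}[\pi_1(F) \to \pi_1(X)].
\]
Our main tool describes this group without mentioning the fibers.

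\begin{theo} \label{theo-fiber}
Let $p : X \to B$ be a fibration with $g(B) \geq 1$. Then $K_p$ is the
largest finitely generated normal subgroup of $\pi_1(X)$ whose image in
$H_1(B,\C)$ is trivial. In particular it does not depend on $F$.
\end{theo}

\noindent
It lets us compare two surfaces which need not belong to a common
family.

\begin{theo} \label{theo-compare}
Let $X$ and $X'$ be surfaces with $\pi_1(X) \cong \pi_1(X')$ and
$b_1(X) > 0$. If $X$ contains infinitely many $\pi_1$-small curves,
then $X'$ has a fibration all of whose smooth fibers are $\pi_1$-small.
\end{theo}

\noindent
Recall that the {\em Malcev covering} of $X$ is the covering defined by
the kernel of the map from $\pi_1(X)$ to its prounipotent completion.
As a consequence of Theorem~\ref{theo-compare} we get
\cite[Theorem~4]{dOKR}, with no need to shrink the base.

\begin{theo} \label{theo-main}
Let $f : \mathcal{X} \to D$ be a proper holomorphic submersion onto a
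disk whose fibers $X_t$ are K\"ahler surfaces, and let $o \in D$.
Suppose that $X_o$ has an infinite Malcev covering and a generically
large fundamental group. Then $X_t$ has a generically large fundamental
group for every $t \in D$.
\end{theo}

The proof in \cite{dOKR} builds a relative Shafarevich morphism from
the relative Albanese map and the mixed Hodge structure on the
prounipotent completion. It then follows the $\pi_1$-small curves
through a stratification of this morphism. A shorter proof was found by
Claudon \cite[Corollaires~1.1 and 1.2]{Cla10}; see
\cite[\S1.2.3]{Deng} for a recent account. He showed that for all
surfaces, including those with $b_1 = 0$, the property depends only on
the group $\pi_1$. That proof has three ingredients:
\begin{itemize}
\item[(a)] the Shafarevich map of Campana \cite{Cam94} and Koll\'ar
\cite{Kol93}, which is constructed from spaces of cycles;
\item[(b)] the passage to a finite \'etale covering whose fundamental
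group is that of a Riemann surface, which removes the multiple fibers
and the finite group $K_p$;
\item[(c)] Siu's theorem \cite{Siu87}, which produces a fibration from a
surjection onto the fundamental group of a Riemann surface of genus at
least two. Genus one is handled separately.
\end{itemize}
We follow Claudon in proving invariance under isomorphisms of $\pi_1$,
but we use none of (a), (b), (c). Multiple fibers play no role, and all
positive genera are treated at once. For higher dimensions see
\cite{Cla10,DMW}.

Some of the steps have precedents. The Albanese map is already the
starting point in \cite{dOKR}. Reading the Albanese dimension from cup
products is due to Catanese \cite[Proposition~1.4]{Cat91}, and it is
known that Albanese dimension one is detected by $\pi_1$
\cite[Proposition~2.1]{FV}. Theorem~\ref{theo-fiber} can also be
deduced from the orbifold exact sequence of a fibration and Greenberg's
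theorem on finitely generated normal subgroups of Fuchsian groups
\cite{Gre60}, along the lines of \cite{Cat03}. Karrass and Solitar
\cite{KS73} reproved Greenberg's theorem using amalgamated products,
and cutting an infinite cyclic covering in two is a device of Neuwirth
\cite{Neu60} and Stallings \cite{Sta62}. Our contribution is to apply
this device directly on $X$, and to observe that it replaces (b) and
(c), while the Albanese map replaces (a). No result quoted so far is
used in the proofs.

Section two contains two facts about holomorphic one forms and the
proof of Theorem~\ref{theo-fiber}. Theorems~\ref{theo-compare} and
\ref{theo-main} are proved in section three.

\section{Tools}

\subsection{Albanese tools}

We use the following textbook facts about a surface $X$
\cite[Chapter~I]{BHPV}. Holomorphic one forms on $X$ are closed, and
together with their conjugates they span
$H^1(X,\C) = \op{Hom}(\pi_1(X),\C)$. They are exactly the pullbacks of
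the constant holomorphic one forms by the Albanese map
$X \to \op{Alb}(X)$.

\begin{claim} \label{claim-albanese}
Suppose that $b_1(X) > 0$ and that $\omega \wedge \omega' = 0$ for all
holomorphic one forms $\omega, \omega'$ on $X$. Then there is a
fibration $p : X \to B$ with $g(B) \geq 1$ for which
$p^* : H^1(B,\C) \to H^1(X,\C)$ is surjective.
\end{claim}
{\bf Proof.} The hypotheses say that the Albanese map has generic rank
one. Its Stein factorization $X \to B \to \op{Alb}(X)$ therefore passes
through a normal, hence smooth, compact curve $B$. Every holomorphic
one form on $X$ comes from $B$, and so does its conjugate. Thus $p^*$
is onto, and $2g(B) \geq b_1(X) > 0$. \hfill $\Box$

\begin{claim} \label{claim-small}
Suppose that $b_1(X) > 0$ and that $X$ contains infinitely many
$\pi_1$-small curves. Then Claim~\ref{claim-albanese} applies to $X$,
and some smooth fiber of $p$ is $\pi_1$-small.
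\end{claim}
{\bf Proof.} Let $C$ be $\pi_1$-small and let $\omega$ be a holomorphic
one form on $X$. The periods of $\omega$ on $\widehat{C}$ form a finite
subgroup of $\C$, so they vanish. The pullback of $\omega$ to the
compact curve $\widehat{C}$ is then the differential of a holomorphic
function, and so it is zero.

At a smooth point of $C$ any two holomorphic one forms $\omega,\omega'$
thus annihilate the same tangent line. Hence $\omega \wedge \omega'$
vanishes along $C$. A nonzero holomorphic two form vanishes along only
finitely many curves, so $\omega \wedge \omega' = 0$, and we get
$p : X \to B$.

Now take $\omega = p^*\theta$ with $\theta$ a nonzero holomorphic one
form on $B$. As $\omega$ pulls back to zero on $\widehat{C}$, the map
$p$ is constant on $C$. The finitely many singular fibers contain
finitely many curves, so some $\pi_1$-small curve lies in a smooth
fiber. That fiber is smooth and connected, so it equals the curve.
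\hfill $\Box$

\subsection{Topological tools}

{\bf Proof of Theorem~\ref{theo-fiber}.} Fix a smooth fiber $F$ and a
base point $x \in F$. Let $B^\circ \subset B$ be the complement of the
finite set of critical values. By Ehresmann's theorem
$X^\circ := p^{-1}(B^\circ)$ is a fiber bundle over $B^\circ$, so the
image of $\pi_1(F)$ in $\pi_1(X^\circ)$ is normal. Since
$X \setminus X^\circ$ is a proper analytic subset, $\pi_1(X^\circ)$
surjects onto $\pi_1(X)$. Hence $K_p$ is normal. It is clearly finitely
generated and has trivial image in $H_1(B,\C)$. Let
$N \subset \pi_1(X,x)$ be any subgroup with these three properties. We
must show that $N \subset K_p$.

Choose a smooth nonseparating simple closed loop $c \subset B^\circ$
through $p(x)$. Then $[c] \neq 0$ in $H_1(B,\C)$, and $W := p^{-1}(c)$
is a fiber bundle over the circle $c$ with fiber $F$. Cut $B$ along $c$
and glue copies of the result end to end, indexed by the integers.
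Pulling this covering of $B$ back by $p$ gives an infinite cyclic
covering $Y \to X$. One lift of $W$, which we identify with $W$,
divides $Y$ into two manifolds with boundary:
\[
Y = Y_- \cup Y_+, \qquad Y_- \cap Y_+ = W.
\]
These spaces are connected, because $B \setminus c$ and the fibers of
$p$ are. Any compact subset of $Y$ can be moved into either half by a
deck transformation. We regard $\pi_1(Y,x)$ as the subgroup of
$\pi_1(X,x)$ formed by the loops whose image in $B$ has intersection
number zero with $c$. This subgroup contains $N$. Let $G_-$, $G_+$ and
$G_W$ be the images in it of $\pi_1(Y_-,x)$, $\pi_1(Y_+,x)$ and
$\pi_1(W,x)$.

\medskip
\noindent
{\bf Step 1:} $N \subset G_- \cap G_+$. Represent generators of $N$ by
finitely many loops $\gamma_i$ in $Y$ based at $x$. Take a deck
transformation $\tau$ moving all of them into $Y_+$, and a path $\delta$
in $Y_+$ from $x$ to $\tau x$. This path projects to a loop
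$h \in \pi_1(X,x)$. The loops
$\delta \cdot (\tau\gamma_i) \cdot \delta^{-1}$ lie in $Y_+$ and
represent $h\gamma_i h^{-1}$. Since $N$ is normal,
$N = hNh^{-1} \subset G_+$. In the same way $N \subset G_-$.

\medskip
\noindent
{\bf Step 2:} $G_- \cap G_+ = G_W$. By van Kampen's theorem the maps
$\pi_1(Y_\pm) \to G_\pm$ induce a homomorphism
$\pi_1(Y) \to G_- *_{G_W} G_+$ which is the standard inclusion on $G_-$
and on $G_+$. The two factors of an amalgamated product meet exactly in
the amalgamated subgroup \cite[I.1.2]{Serre}, which gives the equality.

\medskip
\noindent
By these two steps each element of $N$ is represented by a loop in $W$.
If its projection winds $k$ times around $c$, then its class in
$H_1(B,\C)$ is $k[c]$, so $k = 0$. By the exact sequence
$\pi_1(F) \to \pi_1(W) \to \pi_1(c)$ the element lies in $K_p$.
\hfill $\Box$

\section{Invariance of generically large fundamental groups}

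\subsection{Proof of the main theorem}

{\bf Proof of Theorem~\ref{theo-compare}.} Fix an isomorphism
$\varphi : \pi_1(X') \to \pi_1(X)$. Claims~\ref{claim-albanese} and
\ref{claim-small} give a fibration $p : X \to B$ such that
$g(B) \geq 1$, $p^*$ is onto $H^1(X,\C)$, and $K_p$ is finite.

Since $B$ is aspherical, $p_* \circ \varphi$ is induced by a continuous
map $q : X' \to B$. Then $q^*$ is onto
$H^1(X',\C) = \op{Hom}(\pi_1(X'),\C)$. As $H^4(B,\C) = 0$, the product
of any four classes in $H^1(X',\C)$ is zero. For holomorphic one forms
$\omega, \omega'$ on $X'$ this gives
\[
\int_{X'} (\omega \wedge \omega') \wedge
\overline{(\omega \wedge \omega')} = 0,
\]
and hence $\omega \wedge \omega' = 0$. Claim~\ref{claim-albanese} now
yields a fibration $p' : X' \to B'$ with $g(B') \geq 1$ such that every
homomorphism $\pi_1(X') \to \C$ factors through $\pi_1(B')$, and so
kills $K_{p'}$.

Thus $\varphi(K_{p'})$ is a finitely generated normal subgroup of
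$\pi_1(X)$ with trivial image in $H_1(X,\C)$, and therefore in
$H_1(B,\C)$. By Theorem~\ref{theo-fiber} it is contained in the finite
group $K_p$. So $K_{p'}$ is finite, which means that every smooth fiber
of $p'$ is $\pi_1$-small. \hfill $\Box$

\bigskip

\noindent
{\bf Proof of Theorem~\ref{theo-main}.} Since the Malcev covering is
infinite, $\pi_1(X_o)$ has a nontrivial representation by unipotent
upper triangular complex matrices. On the first superdiagonal where this
representation is not identically zero, the matrix entries are
homomorphisms $\pi_1(X_o) \to \C$. Hence $b_1(X_o) > 0$.

By Ehresmann's theorem each $X_t$ is diffeomorphic to $X_o$. If some
$X_t$ contained infinitely many $\pi_1$-small curves, then
Theorem~\ref{theo-compare} with $X = X_t$ and $X' = X_o$ would give
uncountably many in $X_o$, contrary to the hypothesis. So every $X_t$
contains only finitely many. \hfill $\Box$

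\subsection{Remarks on the hypotheses}

\begin{rem}
Take $X' = X$ in Theorem~\ref{theo-compare}. When $b_1(X) > 0$, the
$\pi_1$-small curves are either finite in number or cover a dense
Zariski open set. So Theorem~\ref{theo-main} also holds for the
definition in \cite{Kol95}, which asks that no $\pi_1$-small curve pass
through a very general point.
\end{rem}

\begin{rem}
A curve is $\pi_1$-small if and only if the components of its preimage
in a finite \'etale covering are. The conclusion of
Theorem~\ref{theo-main} therefore persists if, instead of an infinite
Malcev covering, $X_o$ merely has a finite \'etale covering with
$b_1 > 0$. The remaining surfaces lie outside the theorem of
\cite{dOKR}. They are covered by \cite{Cla10}, but not by the argument
given here.
\end{rem}

\end{document}
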